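\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\free}{\mathrm{free}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ucp}{UCP}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
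\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative Poulsen simplices]{Noncommutative Poulsen simplices and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncommutative version of the Lindenstrauss--Olsen--Sternfeld theorem on the Poulsen simplex. Call a nontrivial metrizable nc simplex self-Poulsen if its affine self-maps are limits of affine maps that preserve extreme points. We list all self-Poulsen simplices with the lifting property. They are one simplex of each finite degree, the nuclear simplex of Kirchberg and Wassermann, and exactly one more, the free Poulsen simplex. The last is homogeneous and has every metrizable nc simplex as a face.

We then classify the simplices on the Poulsen side of the noncommutative Glasner--Weiss theorem. In particular, a second countable locally compact group without property (T) has a full C*-algebra with the lifting property if and only if the invariant states of its free Bernoulli shift form the same convex set as they do for the integers.
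\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Poulsen simplex is a nontrivial metrizable Choquet simplex with dense extreme points. Lindenstrauss, Olsen and Sternfeld \cite{LOS} proved that it is unique, that every metrizable simplex is one of its closed faces, and that affine homeomorphisms between its proper closed faces extend to automorphisms. Glasner and Weiss \cite{GW} proved that the invariant measures for the Bernoulli shift of a countable group form a Bauer simplex if the group has property (T), and the Poulsen simplex otherwise. Thus all groups without property (T) give the same simplex.

Kennedy and Shamovich \cite{KS} introduced nc (noncommutative) simplices within the convexity theory of Davidson and Kennedy \cite{DK}. They proved that the invariant nc states for a discrete group with property (T) form an nc Bauer simplex. Kennedy, Kim and Manor \cite{KKM} extended this to locally compact groups and nonunital C*-algebras. To describe the other side of the dichotomy one needs a uniqueness theorem. Lupini \cite{Lup2} proved that there is only one \emph{nuclear} metrizable nc Poulsen simplex, namely the example of Kirchberg and Wassermann \cite{KW}. Its homogeneity, and analogues of finite degree, have been studied by Fra\"iss\'e methods \cite{Lup1,BLLM}. These methods rest on approximation by matrix algebras, and so they are confined to the nuclear case.

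In this paper we will prove uniqueness theorems without nuclearity and use them to classify the nc simplices of free Bernoulli shifts.

We first fix some terminology. A compact nc convex set $K$ is the nc state space of the unital operator system $\rA(K)$, and it is \emph{metrizable} if $\rA(K)$ is separable. By \cite{KS}, it is an nc simplex if and only if $\rA(K)^{**}$ is a von Neumann algebra. We say that $K$ has the \emph{lifting property} if every ucp (unital completely positive) map from $\rA(K)$ to a quotient C*-algebra has a ucp lift. This is automatic for metrizable classical simplices.

A metrizable nc simplex $K$ with $\rA(K)\ne\C$ is \emph{self-Poulsen} if every continuous affine nc map $\theta:K\to K$ is a limit of continuous affine nc maps $\theta_i$ satisfying $\theta_i(\partial K)\subseteq\partial K$. Convergence means that $a\circ\theta_i\to a\circ\theta$ uniformly for $a\in\rA(K)$. For a classical simplex this is equivalent to the density of the extreme points.

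The \emph{degree} of an injective von Neumann algebra is the supremum of the integers $n$ such that it contains a copy of $\cM_n$, not necessarily unital. All noninjective algebras are assigned the single degree ``free'', and we order the degrees by $1<2<\dots<\infty<\free$. The degree of $K$ is that of $\rA(K)^{**}$. The following two results are proved in Section \ref{sec:class}.

\begin{introtheorem}\label{thm:A}
For each $q\in\{1,2,\dots,\infty,\free\}$ there is, up to affine homeomorphism, exactly one self-Poulsen simplex $\bP_q$ of degree $q$ with the lifting property.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
A metrizable nc simplex is a closed split face of $\bP_q$ if and only if its degree is at most $q$. Moreover, $\bP_q$ is \emph{homogeneous}: every affine homeomorphism between proper closed split faces extends to an affine homeomorphism of $\bP_q$.
\end{introtheorem}

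For $q=1$ we recover the theorem of \cite{LOS}, and for $q=\infty$ that of \cite{Lup2}. The main new case is the \emph{free Poulsen simplex} $\bP_\free$, which is the only nonnuclear member of the list.

In Section \ref{sec:strong} we drop the lifting property. Write $T\preceq S$ if the identity on $T$ is a point-norm limit of compositions of ucp maps $T\to S\to T$, and write $S\sim T$ if $S\preceq T\preceq S$. Let $\cF$ be the universal unital C*-algebra generated by self-adjoint contractions $x_1,x_2,\dots$, and let $*$ denote the unital full free product. We will define \emph{strong Poulsen simplices}, whose extreme points are dense with coefficients in every C*-algebra.

\begin{introtheorem}\label{thm:C}
Strong Poulsen simplices $K$ and $L$ are affinely homeomorphic if and only if $\rA(K)\sim\rA(L)$. The classes that occur are those of the algebras $A*\cF$, with $A$ a separable unital C*-algebra. The only homogeneous strong Poulsen simplex is $\bP_\free$.
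\end{introtheorem}

In Section \ref{sec:dyn} we consider the set $K_G$ of invariant nc states for the free Bernoulli shift of a group $G$. For discrete $G$, this is the shift on the free product of copies of $\rC[-1,1]$ indexed by $G$. If $G$ has property (T), then $K_G$ is an nc Bauer simplex by \cite[Section 12]{KKM}. The next result treats all other groups. As in \cite{KKM}, $A^\sharp$ denotes $A$ with a unit adjoined.

\begin{introtheorem}\label{thm:D}
Let $G$ and $H$ be second countable locally compact groups without property (T). Then $K_G$ is a strong Poulsen simplex, and the following are equivalent:
\begin{enumerate}
\item The nc simplices $K_G$ and $K_H$ are affinely homeomorphic.
\item The ordinary convex sets $(K_G)_1$ and $(K_H)_1$ of invariant states are affinely homeomorphic.
\item $\ca(G)^\sharp*\cF\sim\ca(H)^\sharp*\cF$.
\end{enumerate}
Moreover, $K_G\cong\bP_\free$ if and only if $\ca(G)$ has the lifting property. Countable groups give continuum many different simplices $K_G$.
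\end{introtheorem}

For example, the noncompact amenable groups, the free groups and $\mathrm{SL}_2(\R)$ all give $\bP_\free$. The group $\bF_2\times\bF_2$ does not, by \cite{Ioa}.

\section{Preliminaries on nc simplices}

In this section we will translate the geometry into operator systems and prove an approximation result for ucp maps.

Operator systems are unital and complete, and $S_h$ is the self-adjoint part of $S$. We write $x<y$ if $y-x\ge\delta1$ for some $\delta>0$, and $\|\phi\|_E=\max_{s\in E}\|\phi(s)\|$ for a finite set $E$. The set $\ucp(S,T)$ has the point-norm topology, which is completely metrizable when $S$ is separable. The weak* continuous extension of $\phi$ to $S^{**}$ is $\bar\phi$.

By the Hahn--Banach theorem, two convex subsets of a Banach space whose weak* closures meet in the bidual are at distance zero. We refer to this as \emph{Mazur's argument}. We will apply it to products of points, balls and positive cones, each of which is weak* dense in its counterpart in the bidual.

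\subsection{C*-systems}

Following \cite{KW}, $S$ is a \emph{C*-system} if $S^{**}$ is a von Neumann algebra. Products of elements of $S$ are then taken in $S^{**}$. Let $\iota:S\to C_S$ be the maximal unital C*-cover. A ucp map $\phi$ from $S$ to a C*-algebra determines a $*$-homomorphism $\delta_\phi$ on $C_S$ with $\delta_\phi\iota=\phi$. For the inclusion $S\subseteq S^{**}$ we denote this $*$-homomorphism by $\rho$. By the multiplicative domain theorem, a ucp map $\Theta$ on $C_S$ equals $\delta_\phi$ provided that
\begin{equation}\label{eq:mult}
\Theta\iota=\phi\quad\text{and}\quad\Theta(\iota(s)^2)\le\phi(s)^2\quad\text{for }s\in S_h.
\end{equation}

\begin{lemma}\label{lem:lmi}
Let $T$ be a C*-system and let $\Lambda(t)=a+\sum_{j=1}^kc_j\otimes t_j$, where $a\in\cM_n(T)_h$ and $c_j\in(\cM_n)_h$. Every $t\in(T^{**}_h)^k$ with $\Lambda(t)>0$ is a weak* limit of tuples $t'\in T_h^k$ with $\Lambda(t')>0$. In particular, for $s\in T_h$, the element $s^2$ is in the weak* closure of
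\[
U(s)=\{t\in T:t\ge s^2\}=\left\{t\in T:\left[\begin{smallmatrix}1&s\\s&t\end{smallmatrix}\right]\ge0\right\}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Lambda(t)\ge\delta>0$, and let $V$ be a convex weak* neighbourhood of $t$. Apply Mazur's argument to $\Lambda(V\cap T_h^k)-\delta$ and $\cM_n(T)_+$. For the last assertion, take $t=s^2+\eps$ and let $\eps\to0$.
\end{proof}

\begin{definition}
Let $S=\rA(K)$ and $T=\rA(L)$ be separable C*-systems. A map $\pi\in\ucp(S,T)$ is a \emph{homomorphism} if $\bar\pi:S^{**}\to T^{**}$ is multiplicative, and an \emph{epimorphism} if $\bar\pi$ is also surjective. The dual of an epimorphism is an embedding of $L$ in $K$, and its image is called a \emph{closed split face} of $K$.
\end{definition}

An epimorphism identifies $T^{**}$ with a summand of $S^{**}$, and the face is proper exactly when this summand is proper. The closed split faces of a classical simplex are its closed faces. Those of the nc state space of a C*-algebra are the nc state spaces of its quotients.

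\begin{lemma}\label{lem:hom}
A map $\pi\in\ucp(S,T)$ is a homomorphism if and only if $\bar\pi(s^2)\le t$ for all $s\in S_h$ and $t\in U(\pi(s))$. This holds if the dual of $\pi$ maps $\partial L$ into $\partial K$. The dual of every epimorphism maps $\partial L$ into $\partial K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lmi}, the condition says that $\bar\pi(s^2)\le\pi(s)^2$, that is, that $S$ lies in the multiplicative domain of $\bar\pi$. This domain is weak* closed, which proves the first assertion.

A point $x$ is extreme if and only if it is irreducible and has only trivial dilations \cite[Theorem 6.1.9]{DK}. In an nc simplex, Stinespring's theorem shows that this means that $\bar x$ is an irreducible representation. This gives the last assertion. If the dual of $\pi$ preserves extreme points, it follows that $\bar\pi(s^2)$ and $\pi(s)^2$ agree at the pure states of $T$. For $t\in U(\pi(s))$, the affine function
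\[
\omega\mapsto\omega(\bar\pi(s^2)-t)=\inf_{r\in U(s)}\omega(\pi(r)-t)
\]
on the states of $T$ is upper semicontinuous and nonpositive at the pure states. By Bauer's maximum principle it is nonpositive.
\end{proof}

We call a separable operator system \emph{regular} if its identity is a point-norm limit of maps that factor through unital C*-algebras by ucp maps.

\begin{lemma}\label{lem:reg}
Let $S$ be regular. Then $S$ is a C*-system, $S\preceq C_S$, and $\rho$ is a point-weak* limit of ucp maps $C_S\to S$. Moreover, if $\psi_1,\dots,\psi_k\in\ucp(T,S)$ and $a_j\in S^{**}$ satisfy $\sum a_j^*a_j=1$, then $\sum a_j^*\psi_j(\cdot)a_j$ is in the point-weak* closure of $\ucp(T,S)$.
\end{lemma}

\begin{proof}
The universal property of $C_S$ gives ucp maps $\gamma_i:C_S\to S$ with $\gamma_i\iota\to\id$. Passing to a subnet, let $\gamma_i\to\gamma\in\ucp(C_S,S^{**})$. Then $\bar\gamma\bar\iota=\id$, so $S^{**}$ is a von Neumann algebra by the Choi--Effros theorem on ucp projections. Since $\gamma(\iota(s)^2)\le\bar\gamma\bar\iota(s^2)=s^2$, \eqref{eq:mult} gives $\gamma=\rho$.

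By Kaplansky's theorem, $(a_j)$ is an ultrastrong limit of columns $(\rho(c_j))$ with $c=\sum c_j^*c_j\le1$. For a state $\omega$ on $T$, the maps $t\mapsto\gamma_i(\sum c_j^*\iota(\psi_j(t))c_j+\omega(t)(1-c))$ give the required approximation.
\end{proof}

\subsection{The lifting property}

The algebra $\cF$ is a retract of $\ca(\bF_\infty)$, so it has the lifting property \cite{Kir1}, as do the algebras $\cM_n(\cF)$. Liftable maps on a separable operator system form a point-norm closed set \cite{Arv}. Hence the lifting property passes from $S$ to any separable $T\preceq S$.

For C*-algebras the next result is known (see \cite{Pis}). For C*-systems it is close to Kirchberg's work in \cite{Kir2}. Our proof uses the extension of truncated moment sequences from \cite{HKM}.

\begin{proposition}\label{prop:approx}
Let $S$ be a separable operator system with the lifting property and let $T$ be a C*-system. Then $\ucp(S,T)$ is point-weak* dense in $\ucp(S,T^{**})$. If $S$ is also a C*-system, then $S\preceq\cF$.
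\end{proposition}

\begin{proof}
First let $S=\cF_d=\ca(1,x_1,\dots,x_d)$. Let $\mathcal P_m$ denote the polynomials of degree at most $m$. Call a unital self-adjoint map $L:\mathcal P_{2r+1}\to T^{**}$ \emph{strict} if
\[
[L(v^*(1\pm x_i)w)]_{v,w}>0\quad\text{for }1\le i\le d,
\]
where $v$ and $w$ range over the words of length at most $r$. A faithful state $\tau$ on $\cF_d$ is strict for every $r$. Hence so is $(1-\eps)\Phi+\eps\tau$ for every ucp map $\Phi$.

Let $L:\mathcal P_{2r+1}\to T$ be strict, and write $L=(1-\eps)L_0+\eps\tau$ with $L_0$ strict. Put $H=[L_0(v^*w)]$ and $H_i=[L_0(v^*x_iw)]$. The matrices $X_i=H^{-1/2}H_iH^{-1/2}$ over $T^{**}$ are self-adjoint contractions. The columns $\xi_w$ of $H^{1/2}$ satisfy $X_i\xi_w=\xi_{x_iw}$ for $|w|<r$, and $\xi_v^*X_i\xi_w=L_0(v^*x_iw)$. Hence the ucp map $\Phi(f)=\xi_1^*f(X)\xi_1$ extends $L_0$. So $L$ has a ucp extension $\cF_d\to T^{**}$ that is strict on $\mathcal P_{2r+3}$. By Lemma \ref{lem:lmi}, applied to the new moments, $L$ has a strict extension $\mathcal P_{2r+3}\to T$. Repeat this step indefinitely. The ucp extensions found along the way are eventually constant on each polynomial, so they converge to a ucp map $\cF_d\to T$ extending $L$.

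Now let $\Phi\in\ucp(\cF_d,T^{**})$. By Lemma \ref{lem:lmi}, the restriction of $(1-\eps)\Phi+\eps\tau$ to any $\mathcal P_{2r+1}$ is a weak* limit of strict maps into $T$, and these extend to ucp maps. This proves the result for $\cF_d$. It follows for $\cF$, since the retractions $\cF\to\cF_d$ converge to the identity.

In general, the lifting property lets us write $\phi\in\ucp(S,T^{**})$ as $\sigma\lambda$, with $\lambda\in\ucp(S,\cF)$ and a $*$-homomorphism $\sigma:\cF\to T^{**}$. It remains to approximate $\sigma$. Taking $\phi$ to be the inclusion $S\subseteq S^{**}$ and using Mazur's argument gives the last assertion.
\end{proof}

\section{Density of extreme points}

In this section we will show that a weak form of density of extreme points forces a generic affine map to be an embedding onto a face. Throughout, $S$ and $T$ are separable C*-systems.

For a von Neumann algebra $M$ and $\pi\in\ucp(S,M)$, put $\mu_\pi=\bar\pi\rho:C_S\to M$. This is the $M$-valued analogue of the boundary measure with barycenter $\pi$, while $\delta_\pi$ is the point mass.

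\begin{definition}
We say that $S$ is \emph{Poulsen over $M$} if, for every $\phi\in\ucp(S,M)$, the map $\delta_\phi$ is in the point-weak* closure of $\{\mu_\pi:\pi\in\ucp(S,M)\}$.
\end{definition}

\begin{lemma}\label{lem:perm}
Let $N$ be a von Neumann algebra. Suppose that each $\delta_\phi:C_S\to N$ is a point-weak* limit of maps $\Psi_i\Theta_i$, where $\Theta_i:C_S\to M_i$ is ucp, $\Psi_i:M_i\to N$ is normal and ucp, and $S$ is Poulsen over $M_i$. Then $S$ is Poulsen over $N$.
\end{lemma}

\begin{proof}
Put $\phi_i=\Theta_i\iota$. Since $\phi_i(s)^2\le\Theta_i(\iota(s)^2)$, every cluster point of $\Psi_i\delta_{\phi_i}$ satisfies \eqref{eq:mult}. Hence $\Psi_i\delta_{\phi_i}\to\delta_\phi$. Each $\Psi_i\delta_{\phi_i}$ is a limit of maps $\Psi_i\mu_\pi=\mu_{\Psi_i\pi}$.
\end{proof}

For $s\in S_h$, $t\in T_h$ and $\eps>0$, put
\[
\cO(s,t,\eps)=\{\pi\in\ucp(S,T):t\not\ge\pi(s)^2\ \text{ or }\ \bar\pi(s^2)<t+\eps\}.
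\]
By Lemma \ref{lem:lmi} and Mazur's argument, the second alternative holds exactly when $\pi(r)<t+\eps$ for some $r\in U(s)$. So $\cO(s,t,\eps)$ is open. By Lemma \ref{lem:hom}, the homomorphisms form the intersection of these sets. Since $U(\pi(s))$ is the closure of its interior, countable dense sets of parameters suffice. Thus the homomorphisms form a $G_\delta$ set.

\begin{theorem}\label{thm:dense}
Suppose that $S$ has the lifting property. Then $S$ is Poulsen over $T^{**}$ if and only if the homomorphisms are dense in $\ucp(S,T)$.
\end{theorem}

\begin{proof}
Suppose that the homomorphisms are dense. By Proposition \ref{prop:approx} and the convexity of $\ucp(S,T)$, each $\phi\in\ucp(S,T^{**})$ is a point-ultrastrong limit of maps in $\ucp(S,T)$, and hence of homomorphisms $\pi_i$. Then $\mu_{\pi_i}=\delta_{\pi_i}\to\delta_\phi$.

For the converse, by Baire's theorem it suffices to show that $\cO(s,t,\eps)$ is dense. Fix $\phi\in\ucp(S,T)$ with $t\ge\phi(s)^2$ and a finite set $E\subseteq S_h$. Let $X$ be the weak* compact convex set of tuples $x=(\omega,(\omega_e)_{e\in E})$ of self-adjoint contractive functionals on $T$ with $\omega\ge0$. For $\pi\in\ucp(S,T^{**})$ put
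\[
g(\pi,x)=\omega(\bar\pi(s^2)-t)+\sum_{e\in E}\omega_e(\pi(e)-\phi(e)).
\]
This function is affine in each variable. Since $\omega(\bar\pi(s^2))=\inf_{r\in U(s)}\omega(\pi(r))$, it is also weak* upper semicontinuous in each variable.

Fix $x$. Approximating $\delta_\phi$ by maps $\mu_\pi$ shows that $\inf_\pi g(\pi,x)\le0$. By Proposition \ref{prop:approx} and upper semicontinuity, the infimum is unchanged when $\pi$ is restricted to $\ucp(S,T)$. The minimax theorem \cite{Fan} now gives $\pi\in\ucp(S,T)$ with
\[
\|(\bar\pi(s^2)-t)_+\|+\sum_{e\in E}\|\pi(e)-\phi(e)\|=\sup_{x\in X}g(\pi,x)<\eps',
\]
for any prescribed $0<\eps'<\eps$. This map lies in $\cO(s,t,\eps)$.
\end{proof}

Two homomorphisms on $S$ are \emph{disjoint} if their support projections in the center of $S^{**}$ are orthogonal.

\begin{proposition}\label{prop:generic}
Suppose that $S\ne\C$ and that the homomorphisms are dense in $\ucp(S,T)$. Then the epimorphisms are comeager. If $p$ is a noninjective epimorphism on $S$, then the epimorphisms disjoint from $p$ are also comeager.
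\end{proposition}

\begin{proof}
Fix $b\in T$ with $0\le b\le1$ and $\eps>0$. We claim that the open set $\{\theta:\operatorname{dist}(b,\theta(S))<\eps\}$ is dense. Choose $a\in S$ with $0\le a\le1$ and states $\omega_0,\omega_1$ with $\omega_j(a)=j$. Given $\phi\in\ucp(S,T)$ and $0<\delta<1$, choose homomorphisms $\pi_1$ and $\pi_2$ close to
\[
(1-\delta)\phi+\delta\omega_0(\cdot)1\quad\text{and}\quad\omega_1(\cdot)(1-\tfrac\delta4b)+\omega_0(\cdot)\tfrac\delta4b
\]
respectively. We can arrange that $\pi_1(a)\le1-3\delta/4$, that $\pi_2(a)\ge1-\delta/2$, and that $b'=\frac4\delta(1-\pi_2(a))$ is within $\eps$ of $b$. Let $f$ be continuous, with $f=0$ on $[0,1-3\delta/4]$ and $f(r)=4(1-r)/\delta^2$ on $[1-\delta/2,1]$. The map $\theta=(1-\delta)\pi_1+\delta\pi_2$ satisfies $\bar\theta(f(a))=b'$. So $\operatorname{dist}(b,\theta(S))<\eps$ by Mazur's argument, and $\theta$ is close to $\phi$ for small $\delta$. This proves the claim. A generic map is therefore a homomorphism with dense range, and hence an epimorphism.

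Write $\ker\bar p=zS^{**}$, and choose a state $\omega$ on $S$ with $\omega(z)=1$. Approximating $z$ and using Mazur's argument, we find $a\in S_+$ with $\omega(a)>1/2$ and $\|p(a)\|<\delta/4$. The open set $\{\pi:\pi(a)>\delta/2\}$ contains $(1-\delta)\phi+\delta\omega(\cdot)1$ for every $\phi$, and each homomorphism in it is disjoint from $p$. The union of these sets over $\delta$ is open and dense.
\end{proof}

Together with Lemma \ref{lem:hom}, this shows that a nontrivial metrizable nc simplex $K$ is self-Poulsen if and only if the homomorphisms are dense in $\ucp(\rA(K),\rA(K))$.

\section{Uniqueness and homogeneity}

In this section we will turn density into isomorphism by an approximate intertwining.

Let $S$ and $T$ be separable operator systems with ucp maps $p_S:S\to R$ and $p_T:T\to R$. We allow $R=0$, in which case all conditions on these maps are void. For $\phi\in\ucp(S,T)$, $\psi\in\ucp(T,S)$ and finite $E\subseteq S$, put
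\[
\Delta_E(\phi,\psi)=\max\{\|\psi\phi-\id\|_E,\ \|p_T\phi-p_S\|_E\}.
\]
Define $\Delta_F(\psi,\phi)$ symmetrically for finite $F\subseteq T$. We say that $S$ \emph{absorbs} $T$ if for all such $\phi,\psi,E,F$ and all $\eps>0$ there are ucp maps $\phi':S\to T$ and $\psi':T\to S$ with
\[
\Delta_F(\psi',\phi')<\eps\quad\text{and}\quad\|\psi'\phi-\id\|_E<\Delta_E(\phi,\psi)+\eps.
\]

\begin{lemma}\label{lem:inter}
If $S$ and $T$ absorb each other, then there is a unital complete order isomorphism $\alpha:S\to T$ with $p_T\alpha=p_S$.
\end{lemma}

\begin{proof}
Let $X_n$ be $S$ for even $n$ and $T$ for odd $n$. Start with $E_0=\{1\}$ and arbitrary ucp maps $\theta_0,\chi_0$. Absorption lets us choose finite sets $E_n\subseteq X_n$ and ucp maps $\theta_n:X_n\to X_{n+1}$ and $\chi_n:X_{n+1}\to X_n$ inductively so that
\[
\Delta_{E_n}(\theta_n,\chi_n)<2^{-n}\quad\text{and}\quad\|\theta_{n+1}\theta_n-\id\|_{E_n}<2^{1-n}.
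\]
We take $E_{n+1}\supseteq\theta_n(E_n)\cup E_{n-1}$, with $\bigcup E_{2n}$ and $\bigcup E_{2n+1}$ dense. Comparing both maps with $\theta_{n+2}\theta_{n+1}\theta_n$ gives $\|\theta_{n+2}-\theta_n\|_{E_n}<2^{2-n}$. So $\theta_{2n}$ and $\theta_{2n+1}$ converge to mutually inverse ucp maps, and $\alpha=\lim\theta_{2n}$ satisfies $p_T\alpha=p_S$.
\end{proof}

\begin{theorem}\label{thm:mutual}
Let $S,T\ne\C$ be separable C*-systems with the lifting property. Suppose that $S$ is Poulsen over $T^{**}$ and $T$ is Poulsen over $S^{**}$. Then there is an isomorphism $\alpha:S\to T$. Given noninjective epimorphisms $p_S:S\to R$ and $p_T:T\to R$, we can arrange that $p_T\alpha=p_S$.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that $S$ absorbs $T$. Fix $\phi,\psi,E,F$ and $\eps$. Theorem \ref{thm:dense} and Proposition \ref{prop:generic} give an epimorphism $\phi':S\to T$ that is disjoint from $p_S$ and satisfies $\|\phi'-\phi\|_E<\eps$. Thus $S^{**}=T^{**}\oplus R^{**}\oplus N$, where the first two coordinate maps are $\bar\phi'$ and $\bar p_S$. Define a ucp map $\Psi:T\to S^{**}$ by
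\[
\Psi(t)=(t,\ p_T(t),\ \psi(t)_N).
\]
Then $\bar\phi'\Psi=\id$ and $\bar p_S\Psi=p_T$. For $s\in E$, the element
\[
\Psi\phi(s)-s=(\phi(s)-\phi'(s),\ p_T\phi(s)-p_S(s),\ (\psi\phi(s)-s)_N)
\]
has norm less than $\Delta_E(\phi,\psi)+\eps$. By Proposition \ref{prop:approx}, $\Psi$ is in the point-weak* closure of $\ucp(T,S)$. Mazur's argument gives the required map $\psi'$.
\end{proof}

\section{Noninjective biduals}\label{sec:noninj}

In this section we will prove the result that allows all noninjective algebras to be given the same degree.

\begin{theorem}\label{thm:day}
Let $S$ be a separable C*-system with the lifting property such that $M=S^{**}$ is not injective. Every unital $*$-homomorphism from $\ca(\bF_\infty)$ to a von Neumann algebra $N$ is a point-weak* limit of maps $\Psi\Theta$, where $\Theta:\ca(\bF_\infty)\to M$ is ucp and $\Psi:M\to N$ is normal and ucp.
\end{theorem}

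For C*-algebras this follows from a recent theorem of Roydor \cite[Theorem A.mb]{Roy}. That theorem does not apply to our systems, so we give a full proof, but the strategy is his. A random cocycle, going back to Berendschot and Vaes \cite{BV}, gives a factorization through some $\cM_k(S)$. A quantum expander then removes the amplification.

\subsection{Factorization with matrix coefficients}

Let $s_1,\dots,s_d$ be the generators of $\bF_d$, and let $U_g$ be the canonical unitaries in $B=\ca(\bF_d)$.

\begin{lemma}\label{lem:stable}
Let $S$ be as in Theorem \ref{thm:day}. For all $d$ and $\eps>0$ there are $k$, contractions $z_1,\dots,z_d\in\cM_k(S)$ and a ucp map $\Psi:\cM_k(S)\to B$ with $\|\Psi(z_i)-U_{s_i}\|<\eps$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, depending on $d$ and $\eps$.

\emph{Step 1.} The continuous core $\tilde M$ of $M$ is semifinite, and it is noninjective by Takesaki duality \cite{Tak}. So it has a noninjective corner with a faithful normal tracial state. By Haagerup's criterion \cite[Lemma 2.2]{Haa}, some summand $(N_0,\tau)$ of this corner contains unitaries $u_1,\dots,u_n$ with $\|\frac1n\sum u_j\otimes\bar u_j\|_{\min}<1$. Replacing them by all their products of a fixed length, we can make this norm less than $\eta$.

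The dual crossed product $M\vtens\cB(L^2\R)$ of $\tilde M$ is a subalgebra of $\tilde M\vtens\cB(L^2\R)$. Slicing by vector states concentrated near $0\in\R$ gives normal ucp maps into $\tilde M$ that converge weak* to the identity on the canonical copy of $\tilde M$. Compress their ranges to $N_0$, cut down $\cB(L^2\R)$ by a large finite rank projection, and apply Goldstine's theorem. After adding a state on the defect, we obtain a ucp map $\theta:\cM_l(S)\to N_0$ and contractions $a_j\in\cM_l(S)$ with
\[
|\tau(\theta(a_j)u_j)-1|<\eta.
\]
Since $\cM_l(S)\preceq\cM_l(\cF)$ has the lifting property, we may replace $S$ by $\cM_l(S)$.

\emph{Step 2.} Let $X=\{1,\dots,n\}^{\bF_d\times\{1,\dots,d\}}$, with the uniform product measure and the left shift. Define unitaries $w_g(x)\in N_0$ by $w_e=1$ and $w_{gs_i}(x)=u_{x(g,i)}w_g(x)$. Then $w_{hg}(x)=w_g(h^{-1}x)w_h(x)$. Since $w_g$ is a product of $|g|$ independent factors,
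\[
\int|\tau(w_g)|^2=(\tau\otimes\bar\tau)\Big(\int w_g\otimes\bar w_g\Big)\le\eta^{|g|}.
\]
Hence $\delta^2=\sum_{g\ne e}\int|\tau(w_g)|^2$ tends to $0$ with $\eta$.

Let $\cA=\rC(X)\rtimes\bF_d$ be the full crossed product, with unitaries $\lambda_g$ and canonical trace $\tau_0$. Let $P$ be the von Neumann algebra of $\tau_0$, acting on $L^2(P)$ with trace vector $\hat1$. Represent $\cA$ on $L^2(X,L^2(N_0))$ by letting $\rC(X)$ act by multiplication and setting
\[
(\Pi(\lambda_g)\zeta)(x)=\zeta(g^{-1}x)w_g(x).
\]
This representation commutes with the left action of $N_0$. For the constant vector $\Omega=1$, the Cauchy--Schwarz inequality gives $|\langle\Pi(b)\Omega,\Omega\rangle-\tau_0(b)|\le\delta\|b\|_2$. So the vector state of $\Omega$ extends to a normal state on $P$ within $\delta$ of $\tau_0$. By the Powers--St{\o}rmer inequality, it is given by a vector $\Omega'\in L^2(P)$ with $\|\Omega'-\hat1\|\le\delta^{1/2}$. Let $W$ be the partial isometry that intertwines the two representations of $\cA$ and sends $b\Omega'$ to $\Pi(b)\Omega$. For a state $\chi$ on $S$, define a ucp map $\psi:S\to P'$ by
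\[
\psi(a)=W^*\theta(a)W+\chi(a)(1-W^*W).
\]

Let $e_{ij}$ be the indicator of $\{x:x(e,i)=j\}$. Put $b_{ij}=e_{ij}\lambda_{s_i}$ and $\omega_{ij}(y)=\langle yb_{ij}\hat1,\hat1\rangle$ for $y\in P'$. The operator $\sum_j\theta(a_j)\Pi(b_{ij})$ is a contraction, and its expectation in $\Omega$ is $\frac1n\sum_j\tau(\theta(a_j)u_j)$. It follows that
\[
c_i=\sum_j\omega_{ij}(\psi(a_j))\quad\text{satisfies}\quad|c_i-1|\le\eta+3\delta^{1/2}<\eps.
\]

\emph{Step 3.} Let $B^{**}$ act on $H$, and let $V$ be the unitary on $L^2(P)\otimes H$ that equals $1\otimes U_g$ on $L^2(X)\lambda_g\otimes H$. Put $\Delta(y)=V^*(y\otimes1)V$. If $y$ is right multiplication by $f\lambda_h$, then $\Delta(y)=y\otimes U_h^*$. So $\Delta$ maps $P'$ into $P'\vtens B^{**}$, and
\[
\sum_j(\omega_{ij}\otimes\id)\Delta\psi(a_j)=c_iU_{s_i}.
\]
The right action of $\cA$ identifies $P'\vtens B^{**}$ with a summand of $(\cA^{\mathrm{op}}\otimes_{\min}B)^{**}$. Proposition \ref{prop:approx} and Mazur's argument give a ucp map $\psi':S\to\cA^{\mathrm{op}}\otimes_{\min}B$ with
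\begin{equation}\label{eq:slice}
\Big\|\sum_j(\tau_0(b_{ij}\,\cdot\,)\otimes\id)\psi'(a_j)-U_{s_i}\Big\|<\eps\quad\text{for }1\le i\le d.
\end{equation}

Let $\Gamma_r$ be finite index normal subgroups of $\bF_d$ decreasing to $\{e\}$, and let $X_r$ be the finite set of $\Gamma_r$-fixed points. The normalized traces of the representations of $\cA$ on $\ell^2(X_r\times\bF_d/\Gamma_r)$ converge pointwise to $\tau_0$. So \eqref{eq:slice} still holds with $\tau_0$ replaced by $\tr\circ\pi$ for some representation $\pi:\cA\to\cM_k$. The formula $b\otimes y\mapsto\tr(b\pi(y))$ defines a state on $\cM_k\otimes\cA^{\mathrm{op}}$. Therefore
\[
\Psi(b\otimes a)=(\tr(b\pi(\cdot))\otimes\id)\psi'(a)
\]
is ucp on $\cM_k(S)$. The contractions $z_i=\sum_j\pi(b_{ij})\otimes a_j$ are as required.
\end{proof}

\subsection{Removing the coefficients}

Property (T) of $\mathrm{SL}_3(\Z)$, applied to its finite dimensional irreducible representations, gives constants $d'$ and $\kappa>0$ and, for arbitrarily large $m$, unitaries $v_1,\dots,v_{d'}\in\cM_m$ such that
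\begin{equation}\label{eq:exp}
\sum_j\|v_jy-yv_j\|_2^2\ge\kappa\|y-\tr(y)\|_2^2\quad\text{for }y\in\cM_m.
\end{equation}
Here $\tr$ and $\|\cdot\|_2$ are normalized.

\begin{lemma}\label{lem:corner}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $M$ be a von Neumann algebra, let $k/m<\eta$, and let $v_j\in\cM_m$ be as in \eqref{eq:exp}. Suppose that $\Phi:\cM_k(M)\to\cM_m$ is normal and ucp, and that $\|\Phi(y_j)-v_j\|<\eta$ for some contractions $y_j$. Then there are $r\le m$ and a projection $p\precsim e_{11}\otimes1$ in $\cM_k(M)$ with $\Phi(p)_{rr}>1-\eps$.
\end{lemma}

\begin{proof}
Cut down by the support of $\tr\circ\Phi$, and let $\Omega$ and $J$ be the GNS vector and modular conjugation of this state. The form $(a,a')=\langle aJa'\Omega,\Omega\rangle$ is positive and satisfies $(a,a)\le\|a\|^2$. The Accardi--Cecchini adjoint \cite{AC} is the ucp map $\Lambda$ from $\cM_m$ into this corner defined by $(a,\Lambda(b))=\tr(b^*\Phi(a))$. The map $\Phi\Lambda$ is ucp, and the Cauchy--Schwarz inequality gives
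\[
\tr(v_j^*\Phi\Lambda(v_j))=(\Lambda(v_j),\Lambda(v_j))\ge|\tr(v_j^*\Phi(y_j))|^2\ge1-2\eta.
\]

Put $a_r=\Lambda(e_{rr})$ and $p_r=1_{[1/2,1]}(a_r)$, so that $\sum p_r\le2$. Let $\mathcal T$ be the center-valued trace of the finite summand of $\cM_k(M)$, extended by zero, and put $c_r=1_{(1/k,1]}(\mathcal T(p_r))$. Then $\sum c_r\le2k$ and $p_r(1-c_r)\precsim e_{11}\otimes1$. For $I\subseteq\{1,\dots,m\}$ put $c_I=\prod_{r\in I}c_r\prod_{r\notin I}(1-c_r)$. These central projections sum to $1$ and vanish when $|I|>2k$. Choose Kraus decompositions
\[
\Phi(c_I\Lambda(b))=\sum_lk_{I,l}^*bk_{I,l}.
\]
Then $\sum_{I,l}\|k_{I,l}\|_2^2=1$, and
\[
\sum_{I,l}\|v_jk_{I,l}-k_{I,l}v_j\|_2^2=2-2\tr(v_j^*\Phi\Lambda(v_j))\le4\eta.
\]
By \eqref{eq:exp}, $\sum\|k_{I,l}-\tr(k_{I,l})\|_2^2\le\delta$, where $\delta=4d'\eta/\kappa$. Hence $\sum|\tr(k_{I,l})|^2\ge1-\delta$. The triangle inequality now gives
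\begin{align*}
\Big(\frac1m\sum_r\Phi(a_r(1-c_r))_{rr}\Big)^{1/2}
&=\Big(\frac1m\sum_{I,l}\sum_{r\notin I}|(k_{I,l})_{rr}|^2\Big)^{1/2}\\
&\ge((1-2\eta)(1-\delta))^{1/2}-\delta^{1/2}.
\end{align*}
For small $\eta$, some $r$ satisfies $\Phi(a_r(1-c_r))_{rr}>1-\eps/2$. Take $p=p_r(1-c_r)$ and use $1-p\le2(1-a_r(1-c_r))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:day}]
Let $U_i\in N$ be the images of the generators. Fix $d$, a normal state $\omega$ on $N$ and $0<\eps<1$. Choose $\eta<\eps$ as in Lemma \ref{lem:corner}. Apply Lemma \ref{lem:stable} with $d+d'$ generators and error $\eta$ to obtain $k$, and only then choose $m>k/\eta$ as in \eqref{eq:exp}. Composing with a representation of $\bF_{d+d'}$ and extending normally, we get a normal ucp map $\Psi_0:\cM_k(M)\to N\otimes\cM_m$ and contractions $z_i,y_j$ with
\[
\|\Psi_0(z_i)-U_i\otimes1\|<\eta\quad\text{and}\quad\|\Psi_0(y_j)-1\otimes v_j\|<\eta.
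\]
Let $\omega'$ be the average of $\omega$ and the states $\omega(U_i^*\cdot U_i)$ for $i\le d$. Apply Lemma \ref{lem:corner} to $(\omega'\otimes\id)\Psi_0$ to obtain $r$ and $p$. The ucp map $\Psi_1=\Psi_0(\cdot)_{rr}$ satisfies $\omega'(\Psi_1(1-p))<\eps$.

Choose $v$ with $v^*v=p$ and $vv^*\le e_{11}\otimes1$, and identify the corresponding corner with $M$. For a normal state $\chi$ on $M$, put
\[
z_i'=vz_iv^*\quad\text{and}\quad\Psi(a)=\Psi_1(v^*av)+\chi(a)\Psi_1(1-p).
\]
Since $z_i-pz_ip=(1-p)z_i+pz_i(1-p)$, the Cauchy--Schwarz inequality gives
\[
|\omega(U_i^*\Psi(z_i'))-1|\le\eps+3((d+1)\eps)^{1/2}\quad\text{for }i\le d.
\]
Dilating the $z_i'$ to unitaries in $\cM_2(M)$ gives a ucp map $\Theta:\ca(\bF_\infty)\to M$ that sends the $i$th generator to $z_i'$. As $d$, $\omega$ and $\eps$ vary, we obtain a net of maps $\Psi\Theta$ whose values on the generators converge ultrastrongly to the unitaries $U_i$. By the multiplicative domain theorem, its only point-weak* cluster point is the given $*$-homomorphism.
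\end{proof}

\section{Classification of self-Poulsen simplices}\label{sec:class}

In this section we will construct the simplices $\bP_q$ and prove Theorems \ref{thm:A} and \ref{thm:B}.

\begin{proposition}\label{prop:degree}
Let $S$ be a separable C*-system with the lifting property.
\begin{enumerate}
\item Let $q\le\infty$. If $S$ is Poulsen over $\cM_n$ for all finite $n\le q$, then it is Poulsen over every von Neumann algebra of degree at most $q$.
\item If $S$ is Poulsen over $S^{**}$, then it is Poulsen over every von Neumann algebra whose degree is at most that of $S^{**}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The identity on such an algebra is a point-weak* limit of ucp maps factoring through finite direct sums of algebras $\cM_n$ with $n\le q$. For finite $q$ this follows from the structure of type I algebras. For $q=\infty$ it is the semidiscreteness of injective algebras \cite{Tak}. Since $S$ is Poulsen over these direct sums, Lemma \ref{lem:perm} applies.

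(2) If $\cM_n$ embeds in $S^{**}$, then its identity factors through $S^{**}$ by normal ucp maps. So the injective case follows from Lemma \ref{lem:perm} and (1). Suppose that $S^{**}$ is not injective. By the lifting property, every $\delta_\phi:C_S\to N$ factors through $\ca(\bF_\infty)$ by unital $*$-homomorphisms. Now apply Theorem \ref{thm:day} and Lemma \ref{lem:perm}.
\end{proof}

Both of our constructions are limits $S=\overline{\bigcup A_n}$ of C*-algebras along unital complete order embeddings, with ucp retractions $S\to A_n$. Such a limit is regular, and it has the lifting property if every $A_n$ does. A ucp map $\pi$ on $S$ that is multiplicative on $A_n$ for all large $n$ is a homomorphism. Indeed, for self-adjoint $s\in A_n$, the square $r$ of $s$ in $A_n$ lies in $U(s)$ and satisfies $\pi(r)=\pi(s)^2$.

\begin{example}\label{ex:nuclear}
Let $q\le\infty$ and $A_1=\C^2$. Given a finite dimensional $A_n$, choose a finite $1/n$-net in $\ucp(A_n,\cM_r)$ for each $r\le\min(n,q)$. Form $A_{n+1}$ by adding to $A_n$ a summand $\cM_r$ for each map $\phi$ in these nets, and embed $A_n$ by $a\mapsto(a,(\phi(a))_\phi)$. The coordinate maps give retractions onto $A_n$. They also give a dense set of homomorphisms in $\ucp(S,\cM_r)$ for each finite $r\le q$.

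The system $S$ is nuclear, so $S^{**}$ is injective \cite{HP}. Its degree is at least $q$ by Proposition \ref{prop:generic}. If $q$ were finite and the degree were larger, then by Proposition \ref{prop:approx} the identity on $\cM_{q+1}$ would be a limit of ucp maps $\theta$ factoring through the algebras $A_n$. Such maps have Kraus operators $k_l$ of rank at most $q$, so
\[
\sum_{i,j}\theta(e_{ij})_{ij}=\sum_l|\Tr k_l|^2\le q(q+1)<(q+1)^2,
\]
which is a contradiction. So $S^{**}$ has degree $q$. By Theorem \ref{thm:dense} and Proposition \ref{prop:degree}(1), the nc state space of $S$ is self-Poulsen.
\end{example}

The second construction is due to Kirchberg and Wassermann \cite{KW}.

\begin{example}\label{ex:tower}
Let $A_1=A\ne\C$ be a separable unital C*-algebra, let $A_{n+1}=C_{A_n}$, and let $W(A)$ be the limit. A ucp map from $A_n$ to a C*-algebra $B$ extends to a $*$-homomorphism on $A_{n+1}$, then to one on $A_{n+2}$, and so on. Applied to $\id_{A_n}$, this gives the retractions. It also shows that the homomorphisms are dense in $\ucp(W(A),B)$ for every separable unital $B$. Hence $W(A)$ is Poulsen over every von Neumann algebra.

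If $A_n$ has the lifting property, then lifting $\iota$ through a surjection $\cF\to C_{A_n}$ shows that $A_{n+1}$ is a retract of $\cF$. So $W(\cF)$ has the lifting property, and its nc state space is self-Poulsen. Its degree is free, because $\cF^{**}$ is a summand of its bidual.
\end{example}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The two examples prove existence. Let $K$ be a self-Poulsen simplex of degree $q$ with the lifting property. By Theorem \ref{thm:dense} and Proposition \ref{prop:degree}(2), $\rA(K)$ is Poulsen over every von Neumann algebra of degree at most $q$. Uniqueness and homogeneity now follow from Theorem \ref{thm:mutual}.

If $L$ is a metrizable nc simplex of degree at most $q$, then Theorem \ref{thm:dense} and Proposition \ref{prop:generic} show that a generic ucp map $\rA(K)\to\rA(L)$ is an epimorphism. Conversely, a summand of $\rA(K)^{**}$ has degree at most $q$.
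\end{proof}

\begin{remark}
A classical simplex with dense extreme points is Poulsen over $\C$. For an nc Poulsen simplex in the sense of \cite{KS}, the minimal and maximal C*-covers agree, so $\rho$ is faithful. By Arveson's extension theorem and the density of normal ucp maps into $\cM_n$, it is then Poulsen over every $\cM_n$. Proposition \ref{prop:degree}(1) therefore shows that Theorem \ref{thm:A} contains the uniqueness theorems of \cite{LOS} and \cite{Lup2}.
\end{remark}

\section{Simplices without the lifting property}\label{sec:strong}

In this section we will prove Theorem \ref{thm:C}. The role of Proposition \ref{prop:approx} is now taken by Lemma \ref{lem:reg}.

\begin{definition}
A compact nc convex set $K$ is a \emph{strong Poulsen simplex} if $S=\rA(K)$ is regular, $S\ne\C$, and the homomorphisms are dense in $\ucp(S,B)$ for every separable unital C*-algebra $B$. We also call $S$ strong Poulsen.
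\end{definition}

Every $W(A)$ is strong Poulsen. No C*-algebra is strong Poulsen, since all of its states would be multiplicative.

\begin{remark}
Strong Poulsen simplices are self-Poulsen, so Theorem \ref{thm:A} fails without the lifting property. To see this, let $\phi\in\ucp(S,S)$ and $t\ge\phi(s)^2$. Choose a homomorphism $\pi:S\to C_S$ close to $\iota\phi$ and a ucp map $\gamma:C_S\to S$ with $\gamma\iota$ close to the identity. Since $\iota(\phi(s))^2\le\iota(t)$, the map $\gamma\pi$ lies in $\cO(s,t,\eps)$, and it is close to $\phi$.
\end{remark}

\begin{lemma}\label{lem:freeprod}
Let $A$ and $B$ be separable unital C*-algebras. Then $C_A\preceq A*\cF$. If $A\preceq B$, then $A*\cF\preceq B*\cF$.
\end{lemma}

\begin{proof}
Write $\iota(a)=\langle\xi,\pi(a)\xi\rangle$ for a unital representation $\pi$ of $A$ on a Hilbert $C_A$-module. Extend $\pi$ to $A*\cF$ so that $\pi(x_1)$ is the projection onto $\xi C_A$. For a state $\omega$ on $A$, let $\lambda:C_A\to A*\cF$ be the $*$-homomorphism with $\lambda\iota(a)=x_1ax_1+\omega(a)(1-x_1^2)$. Then $\pi\lambda(c)\xi=\xi c$ for $c\in\iota(A)$, and hence for all $c\in C_A$. So $\langle\xi,\pi(\cdot)\xi\rangle$ is a left inverse of $\lambda$.

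By Boca's theorem \cite{Boc}, ucp maps $A\to B\to A$ extend to ucp maps $A*\cF\to B*\cF\to A*\cF$ that fix $\cF$. If the compositions converge to the identity on $A$, then they do so on $A*\cF$, by the multiplicative domain theorem in the sequence algebra.
\end{proof}

\begin{lemma}\label{lem:section}
Let $S$ be strong Poulsen.
\begin{enumerate}
\item $S\sim C_S\sim C_S*\cF$.
\item If $B\preceq S$ is a separable unital C*-algebra, then a generic $\pi\in\ucp(S,B)$ is an epimorphism such that $\pi\sigma_n\to\id_B$ for some $\sigma_n\in\ucp(B,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We need only show that $C_S*\cF\preceq S$. Choose an epimorphism $\pi:S\to C_S*\cF$ close to $\iota$. Since $\delta_\pi$ is onto, we can lift the generators of $\cF$ to self-adjoint contractions in $C_S$. This gives a $*$-homomorphism $\lambda:C_S*\cF\to C_S$ that fixes $C_S$, such that $\delta_\pi\lambda$ fixes $\cF$. As $\pi\to\iota$ we have $\delta_\pi\lambda\to\id$. By Lemma \ref{lem:reg} and Mazur's argument, $\delta_\pi=\bar\pi\rho$ is a point-norm limit of maps $\pi\gamma$ with $\gamma\in\ucp(C_S,S)$.

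(2) Fix a finite set $F\subseteq B$ and $\eps>0$. The maps $\theta$ such that $\|\theta\sigma-\id\|_F<\eps$ for some ucp map $\sigma$ form an open set, and it suffices to show that it is dense. Let $\phi\in\ucp(S,B)$. Choose ucp maps $\beta:B\to S$ and $\beta':S\to B$ with $\|\beta'\beta-\id\|_F<\eps$. Let $\pi:S\to\cM_2(B)$ be an epimorphism close to $\phi\oplus\beta'$. Then $\theta=\pi_{11}$ is close to $\phi$, and $\|\pi_{22}\beta-\id\|_F<\eps$. Choose a unitary $w\in S^{**}$ with $\bar\pi(w)=e_{12}+e_{21}$. Then $\bar\theta(w^*\beta(\cdot)w)=\pi_{22}\beta$, so Lemma \ref{lem:reg} and Mazur's argument give $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $S\sim T$ be strong Poulsen. We show that $S$ absorbs $T$, with $R=0$. Fix $\phi,\psi,E,F$ and $\eps$, and put $B=C_T$, so that $B\preceq S$. Choose ucp maps $\beta:T\to B$ and $\beta':B\to T$ with $\|\beta'\beta-\id\|_F<\eps/2$. Lemma \ref{lem:section}(2) gives an epimorphism $\pi:S\to B$ and a ucp map $\sigma:B\to S$ with
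\[
\|\pi-\beta\phi\|_E<\eps/2\quad\text{and}\quad\|\pi\sigma\beta-\beta\|_{F\cup\phi(E)}<\eps/2.
\]
Let $z$ be the support of $\bar\pi$. Put $\phi'=\beta'\pi$ and $\Psi=z\sigma\beta+(1-z)\psi$. Then $\|\bar\phi'\Psi-\id\|_F<\eps$. For $s\in E$ we have $\|z(\Psi\phi(s)-s)\|=\|\pi\sigma\beta\phi(s)-\pi(s)\|<\eps$, so $\|\Psi\phi-\id\|_E<\Delta_E(\phi,\psi)+\eps$. Lemma \ref{lem:reg} and Mazur's argument give $\psi'$. By symmetry and Lemma \ref{lem:inter}, $S\cong T$. The converse is clear.

By Lemma \ref{lem:section}(1), the class of $S$ is that of $C_S*\cF$. Conversely, consider the tower defining $W(A*\cF)$. Since $\cF*\cF\cong\cF$, Lemma \ref{lem:freeprod} gives $A_n\preceq A*\cF$ for all $n$ by induction. Hence $W(A*\cF)\sim A*\cF$.

Finally, suppose that the simplex of $S$ is homogeneous. Let $\pi:S\to C_S$ be as in Lemma \ref{lem:section}(2). Let $\pi':S\to C_S$ be an epimorphism onto $\cF$ followed by a surjective $*$-homomorphism. Neither map is injective, since $S$ is not a C*-algebra. So $\pi=\pi'\alpha$ for an automorphism $\alpha$, and $\pi$ factors through $\cF$. Thus $C_S\preceq\cF$. It follows that $S\sim\cF$, and hence that $S\cong W(\cF)$.
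\end{proof}

The next result shows that the first level determines a strong Poulsen simplex up to passing to the opposite system.

\begin{proposition}\label{prop:level}
If strong Poulsen systems $S$ and $T$ have affinely homeomorphic state spaces, then $T$ is isomorphic to $S$ or to $S^{\mathrm{op}}$.
\end{proposition}

\begin{proof}
There is a unital order isomorphism $\theta:S\to T$, and $\bar\theta$ is a Jordan isomorphism by Kadison's theorem \cite{Kad}. If $\pi:T\to\cM_n$ is an epimorphism, then $\bar\pi\bar\theta$ is a Jordan homomorphism onto a factor, so it is multiplicative or antimultiplicative. Hence $\pi\theta$ is completely positive on $S$ or on $S^{\mathrm{op}}$. By density this holds for all $\pi\in\ucp(T,\cM_n)$. Taking direct sums shows that one alternative holds for all $n$ and $\pi$ at once. So $\theta$ is completely positive on $S$ or on $S^{\mathrm{op}}$, and a completely positive Jordan isomorphism is multiplicative.
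\end{proof}

\section{Bernoulli shifts and property (T)}\label{sec:dyn}

In this section we will prove Theorem \ref{thm:D}. Let $G$ be a second countable locally compact group with a left Haar measure.

\begin{definition}
Let $\cF_G$ be the universal unital C*-algebra generated by self-adjoint elements $b(f)$ that depend linearly on $f\in L^1(G,\R)$ and satisfy $\|b(f)\|\le\|f\|_1$. The \emph{free Bernoulli shift} is the action $\alpha$ of $G$ on $\cF_G$ induced by left translation. We write $K_G$ for its set of invariant nc states, and put $S_G=\rA(K_G)$.
\end{definition}

In the language of \cite{KKM}, $K_G$ is the set of invariant nc quasistates on the nonunital C*-algebra generated by the elements $b(f)$.

Restriction to $K_G$ is an invariant ucp map $\cF_G\to S_G$, which we write $a\mapsto[a]$. Its range separates points and is therefore dense. Hence ucp maps on $S_G$ correspond to invariant ucp maps on $\cF_G$.

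We will construct these maps as follows. Let $u$ be a strongly continuous unitary representation of $G$ on a Hilbert $B$-module, let $y$ be a self-adjoint contraction on the module, and let $\xi$ be an invariant vector with $\langle\xi,\xi\rangle=1$. Then
\[
\pi_y(b(f))=\int f(g)u_gyu_g^*\,dg
\]
defines a covariant representation of $\cF_G$. So $[a]\mapsto\langle\xi,\pi_y(a)\xi\rangle$ is a ucp map $S_G\to B$, which we denote by $[u,y,\xi]$.

Fix positive functions $f_n\in\rC_c(G)$ of integral $1$ whose supports shrink to the identity. If $(\pi,u)$ is a covariant representation and $y=\pi(b(f_n))$, then
\begin{equation}\label{eq:conv}
\pi_y(b(f))=\pi(b(f*f_n)),
\end{equation}
which converges in norm to $\pi(b(f))$. Put $D=\ca(G)^\sharp*\cF$.

\begin{proposition}\label{prop:type}
We have $\ca(G)^\sharp\preceq S_G\preceq D$. In particular, $S_G$ is regular and $S_G\ne\C$.
\end{proposition}

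\begin{proof}
Represent $S_G$ on a Hilbert space so that all of its states are vector states. Let $[a]=V^*\pi(a)V$ be the covariant Stinespring dilation, on a space $H$ carrying a representation $u$ with $u_gV=V$. Let $\sigma$ be the representation of $D$ that integrates $u$ and sends $x_n$ to $\pi(b(f_n))$. For $c\in\rC_c(G)$,
\[
\sigma(c)\pi(a)V=\pi\Big(\int c(g)\alpha_g(a)\,dg\Big)V.
\]
By induction on words, $\gamma=V^*\sigma(\cdot)V$ maps $D$ into $S_G$.

Let $(e_n)$ be an approximate unit for the kernel of the trivial character of $\ca(G)$. Let $G$ act on $\cE=\overline{\ca(G)D}\oplus D$ by left multiplication on the first summand and trivially on the second, and call this action $u'$. Define a contraction $W_n:D\to\cE$ by $W_nd=(e_nd,(1-e_n)d)$, and put
\[
\beta_n=[u',W_nx_nW_n^*,(0,1)]\in\ucp(S_G,D).
\]
To compute $\gamma\beta_n$, tensor with $H$ along $\sigma$. Then $\cE$ becomes $H\oplus H$, and $u'$ becomes $u\oplus1$. The operators $W_n$ converge $*$-strongly to the isometry $W=(1-P,P)$, where $P$ projects onto the invariant vectors. This isometry intertwines $u$ and $u\oplus1$, and $WV=(0,V)$.

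Let $y$ be a weak* cluster point of $\sigma(x_n)$. By \eqref{eq:conv}, $\pi=\pi_y$. Hence $\sigma(x_n)=\int f_n(g)u_gyu_g^*\,dg$ converges strongly to $y$, and the images of $W_nx_nW_n^*$ converge strongly to $WyW^*$. By dominated convergence, the operators representing $b(f)$ converge strongly to $W\pi(b(f))W^*$. So $\gamma\beta_n([a])\to[a]$ at every state, first for monomials $a$ and then for all $a$. Mazur's argument gives $S_G\preceq D$.

Now put $B=\ca(G)^\sharp$, and let $\chi$ be the character of $B$ that vanishes on $\ca(G)$. Define $\lambda_n\in\ucp(B,S_G)$ by
\[
\lambda_n(c)=\gamma(x_ncx_n+\chi(c)(1-x_n^2)).
\]
Let $G$ act on the Hilbert $B$-module $\ca(G)\oplus B$ as above. For an approximate unit $(k_n)$ of $\ca(G)$, put $y_n(c,c')=(k_nc',k_nc)$ and $\theta_n=[u',y_n,(0,1)]$. Then $\pi_{y_n}(b(f_n))(0,1)=(f_nk_n,0)$. Hence $\theta_n\lambda_n(c)=k_nf_n^*cf_nk_n\to c$ for $c\in\ca(G)$, and so $B\preceq S_G$.
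\end{proof}

As in \cite{GW}, the failure of property (T) will be used through weak mixing.

\begin{proposition}\label{prop:gw}
If $G$ does not have property (T), then $S_G$ is strong Poulsen and $S_G\sim D$.
\end{proposition}

\begin{proof}
By the Bekka--Valette theorem \cite[Theorem 2.12.9]{BHV}, $G$ has a representation $v$ on a Hilbert space $H$ with almost invariant vectors and no nonzero finite dimensional subrepresentation. The latter property means that any finitely many matrix coefficients of $v$ can be made simultaneously small.

Let $\phi\in\ucp(S_G,B)$. Write $\phi([a])=\langle\xi,\pi(a)\xi\rangle$ for a covariant representation $(\pi,u)$ on a Hilbert $B$-module $\xi B\oplus\cE_0$, with $\xi$ invariant. Let $u'=1\oplus(u\otimes v)$ act on $\xi B\oplus(\cE_0\otimes H)$. For a unit vector $\eta\in H$, let $V$ be the isometry that fixes $\xi$ and sends $\zeta\in\cE_0$ to $\zeta\otimes\eta$. Put $y=V\pi(b(f_n))V^*$ and $\phi'=[u',y,\xi]$. Since $\|u'_gV-Vu_g\|\le\|v_g\eta-\eta\|$, \eqref{eq:conv} gives
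\[
\|\pi_y(b(f))-V\pi(b(f))V^*\|\le\|f*f_n-f\|_1+2\int|f(g)|\,\|v_g\eta-\eta\|\,dg.
\]
So $\phi'$ can be made arbitrarily close to $\phi$.

We claim that $\phi'$ is a homomorphism. Let $a\in\cF_G$ be self-adjoint, and write $\pi_y(a)\xi=\xi\phi'([a])+\zeta$ with $\zeta\in\cE_0\otimes H$. For an elementary tensor,
\[
\Big\|\frac1m\sum_{i=1}^mu'_{g_i}(\zeta_0\otimes\eta_0)\Big\|^2\le\frac{\|\zeta_0\|^2}{m^2}\sum_{i,j}|\langle v_{g_i}\eta_0,v_{g_j}\eta_0\rangle|.
\]
Approximate $\zeta$ by a finite sum of such tensors, and choose the $g_i$ successively so that all terms with $i\ne j$ are small. Then $\zeta'=\frac1m\sum u'_{g_i}\zeta$ is as small as we wish. The element $a'=\frac1m\sum\alpha_{g_i}(a)$ satisfies $[a']=[a]$, so $[a'^2]\ge[a]^2$. Therefore
\[
\bar\phi'([a]^2)\le\phi'([a'^2])=\phi'([a])^2+\langle\zeta',\zeta'\rangle.
\]
This proves the claim, so $S_G$ is strong Poulsen.

By Proposition \ref{prop:type}, $\ca(G)^\sharp\preceq C_{S_G}$. Lemmas \ref{lem:freeprod} and \ref{lem:section} now give $D\preceq C_{S_G}*\cF\preceq S_G\preceq D$.
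\end{proof}

The final count uses the separation arguments of Junge and Pisier \cite{JP} and Ozawa \cite{Oza}.

\begin{lemma}\label{lem:many}
There are countable groups $\Gamma_I$, indexed by the sets $I$ of primes, such that each separable operator system $S$ satisfies $\ca(\Gamma_I)\preceq S$ for at most countably many $I$.
\end{lemma}

\begin{proof}
Let $R$ be the unital subring of $\prod_p\cM_p(\Z/2)$, with $p$ prime, generated by $e$ and $t^{\pm1}$. Here the coordinates of $e$ are $e_{11}$ and those of $t$ are cyclic shifts. Since $et^pe$ is nonzero only in the $p$th coordinate, $R$ contains each $\cM_p(\Z/2)$. The group $\Gamma=\mathrm{EL}_3(R)$ has property (T) \cite{EJ}. It contains each coordinate group $N_p=\mathrm{SL}_{3p}(\Z/2)$ as a normal subgroup. Put $\Gamma_I=\Gamma/\bigoplus_{p\notin I}N_p$. Let $\pi_p$ be a nontrivial irreducible representation of $N_p$, composed with the $p$th coordinate map on $\Gamma$.

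Fix a finite generating set $\Sigma\subseteq\Gamma$ containing the identity, and let $u^I$ be the universal representation of $\Gamma_I$. The norm of $\sum_{g\in\Sigma}u^I_g\otimes\bar\pi_p(g)$ is $|\Sigma|$ if $p\in I$. If $p\notin I$, then $u^I\otimes\bar\pi_p$ has no $N_p$-invariant vectors. In that case the norm is at most $|\Sigma|-\kappa$, for a constant $\kappa>0$ given by property (T).

If $\ca(\Gamma_I)\preceq S$, choose ucp maps $\beta_I$ into $S$ and $\beta_I'$ out of $S$ such that $\sum_{g\in\Sigma}\|\beta_I'\beta_I(u_g^I)-u_g^I\|<\kappa/2$. For two such sets $I\ne J$, testing against $\bar\pi_p$ with $p$ in their symmetric difference gives
\[
\sum_{g\in\Sigma}\|\beta_I(u_g^I)-\beta_J(u_g^J)\|\ge\kappa/2.
\]
The result follows from the separability of $S^\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Proposition \ref{prop:gw} and Theorem \ref{thm:C} show that $K_G$ is a strong Poulsen simplex and that (1) and (3) are equivalent. Clearly (1) implies (2). Since $D$ is isomorphic to its opposite, Proposition \ref{prop:level} shows that (2) implies (3).

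By Theorem \ref{thm:C}, $K_G\cong\bP_\free$ if and only if $D\preceq\cF$. By Lemma \ref{lem:freeprod}, this is equivalent to $\ca(G)^\sharp\preceq\cF$, that is, to the lifting property for $\ca(G)$.

Finally, the groups $G_I=\Gamma_I\times\Z$ do not have property (T), and $\ca(\Gamma_I)\preceq S_{G_I}$ by Proposition \ref{prop:type}. By Lemma \ref{lem:many}, each simplex arises from at most countably many of these groups.
\end{proof}

\end{document}
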